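\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\ka}{\ensuremath{\Bbbk}}
\newcommand{\kka}{\ensuremath{\overline{\Bbbk}}}
\newcommand{\KK}{\ensuremath{\overline{K}}}
\newcommand{\Pro}{\ensuremath{\mathbb{P}}}
\newcommand{\GG}{\ensuremath{\widetilde{G}}}
\newcommand{\GL}{\ensuremath{\mathrm{GL}}}
\newcommand{\SL}{\ensuremath{\mathrm{SL}}}
\newcommand{\PGL}{\ensuremath{\mathrm{PGL}}}
\newcommand{\Gal}{\ensuremath{\operatorname{Gal}}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Rationality of quotients of $\Pro^2$]{An elementary proof of rationality of finite quotients of $\Pro^2$ over any field of characteristic zero}
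\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite subgroup of $\PGL_3(\ka)$, where $\ka$ has characteristic zero. Trepalin showed that $\Pro^2_{\ka}/G$ is rational over $\ka$, using the classification of such subgroups and the equivariant minimal model program. We give a short proof that uses neither. It is an induction on the order of $G$: for even order we divide by reflections, and for odd order we make a monomial change of variables.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act linearly on variables $x_1, \dots, x_n$ over a field~$\ka$. Noether's problem, in its linear form, asks when the field $\ka(x_1, \dots, x_n)^G$ is \emph{$\ka$-rational}, that is, purely transcendental over $\ka$. The answer depends on the arithmetic of $\ka$: over $\Q$ there are counterexamples with cyclic $G$ (see \cite{Swa69}, \cite{Len74}).

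For a positive answer it suffices to know that $\Pro^{n-1}_{\ka}/G$ is $\ka$-rational. L\"uroth's theorem gives this for $n = 2$. For $n = 3$ Castelnuovo's criterion gives it over algebraically closed fields of characteristic zero. Over non-closed fields, monomial actions on the plane were treated in \cite{Haj87} and cyclic groups in \cite{AHK00}. The general result is due to Trepalin.

\begin{theorem}[{\cite[Theorem 1.3]{Tr14}}]
\label{main}
For every field $\ka$ of characteristic zero and every finite subgroup $G \subset \PGL_3(\ka)$ the surface $\Pro^2_{\ka}/G$ is $\ka$-rational.
\end{theorem}

\begin{corollary}[\cite{Tr14}]
\label{linear}
For every field $\ka$ of characteristic zero and every finite subgroup $G \subset \GL_3(\ka)$ the field $\ka(x_1,x_2,x_3)^G$ is $\ka$-rational.
\end{corollary}

The proof in \cite{Tr14} goes through Blichfeldt's list of ten types of finite subgroups of $\PGL_3$. It relies on the classification of $G$-minimal rational surfaces, on Iskovskikh's rationality criterion, and on a study of singular quotients of del Pezzo surfaces of degree $6$. The later extension to other del Pezzo surfaces \cite{Tr18} takes Theorem~\ref{main} as an input, and we know of no other proof in the literature.

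The purpose of this paper is to prove Theorem~\ref{main} without any classification of groups or of surfaces. Besides linear algebra, Galois descent and basic character theory, we quote only L\"uroth's theorem and Chevalley's theorem on reflection groups, both of which are also used in~\cite{Tr14}. In particular, we do not need the rationality of two-dimensional tori \cite{Vos67} or the results of \cite{Haj87} and \cite{AHK00}.

We argue by induction on $|G|$. If $|G|$ is even, the involutions of $G$ generate a normal subgroup $N \ne 1$ that comes from a reflection group. If $|G| > 1$ is odd, a dimension count in the adjoint representation produces a diagonalizable normal subgroup $N \ne 1$. In both cases we find that one of three things happens: the quotient by $N$ is birationally a plane with a projective action of $G/N$, and induction applies; or one variable splits off, and L\"uroth's theorem applies; or the quotient by $G$ is birationally a quadric with a $\ka$-point.

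Several ingredients are borrowed. Dividing by successive normal subgroups is the strategy of \cite{Tr14}. So is the use of the fact that involutions of the plane are reflections, which is applied there to the primitive groups. The linear action of a normalizer on basic invariants is standard (see \cite{BBR02}, \cite{BLM06}). Treating invariant monomials as an ideal, and looking for a generator, goes back to Masuda \cite{Mas55} (see also \cite{Len74}). The substitution leading to the quadric is the Cayley transform; equivariant maps from two-dimensional tori to quadrics appear in \cite{Isk03} and \cite{LPR06}. Our contribution is the division by the parity of $|G|$, together with an induction that never leaves the class of projective actions on the plane.

Section~2 collects the facts on fields of invariants that we need. In Section~3 we construct the normal subgroups. Theorem~\ref{main} and Corollary~\ref{linear} are proved in Section~4.

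Throughout the paper:

\begin{itemize}

\item $\ka$ is a field of characteristic zero, $\kka$ is its algebraic closure, and $\Gamma = \Gal(\kka/\ka)$;

\item $\ka[x] = \ka[x_1,x_2,x_3]$ and $\ka(x) = \ka(x_1,x_2,x_3)$, and a \emph{form} is a homogeneous polynomial;

\item for forms $f_1, \dots, f_r$ we write $\ka(f_1, \dots, f_r)_0$ for the field of fractions $P/Q$, where $P, Q \in \ka[f_1, \dots, f_r]$ are forms of the same degree in $x$;

\item $K = \ka(x_1,x_2,x_3)_0$ is the function field of $\Pro^2_{\ka}$, and $\KK = K \otimes_{\ka} \kka$;

\item $\GG$ is the full preimage in $\GL_3(\ka)$ of a subgroup $G \subset \PGL_3(\ka)$; its action on $\kka(x)$ commutes with that of $\Gamma$;

\item $\omega$ is a primitive cube root of unity.

\end{itemize}

\section{Fields of invariants}

Everything in this section is well known.

\begin{theorem}[L\"uroth]
\label{luroth}
Any field $F$ with $\ka \subsetneq F \subset \ka(s)$, where $s$ is a variable, is of the form $\ka(s')$.
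\end{theorem}

\begin{definition}
A \emph{reflection} is an element of $\GL_3(\ka)$ conjugate to $\operatorname{diag}(-1,1,1)$.
\end{definition}

\begin{theorem}[Chevalley \cite{Che55}]
\label{chevalley}
If a finite group $R \subset \GL_3(\ka)$ is generated by reflections, then the $\ka$-algebra $\ka[x]^R$ is generated by three algebraically independent forms.
\end{theorem}

\begin{remark}
\label{fractions}
When a finite group acts on a domain, any invariant fraction $P/Q$ can be written with invariant numerator and denominator: multiply both by $\prod_{g \ne 1} g(Q)$. For a linear action on $\ka[x]$ this turns two forms of equal degree into two forms of equal degree.
\end{remark}

\begin{remark}
\label{descent}
By Galois descent, a $\Gamma$-stable $\kka$-subspace of $\kka(x) = \ka(x) \otimes_{\ka} \kka$ has a basis contained in $\ka(x)$ (see \cite[AG.14.2]{Bor91}). Also, for a finite group $N \subset \PGL_3(\ka)$ one has $\KK^N = K^N \otimes_{\ka} \kka$. Hence elements of $K$ that generate the field $\KK^N$ over $\kka$ generate $K^N$ over $\ka$.
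\end{remark}

The next statement is an easy case of a lemma of Miyata \cite{Miy71}.

\begin{lemma}
\label{onevariable}
Let $t$ be a variable over a field $F$, and let a finite group $G$ act on $F(t)$ so that $g(F) = F$ and $g(t)/t \in F$ for all $g \in G$. Then $F(t)^G = F^G(h)$ for some $h$ transcendental over $F$.
\end{lemma}

\begin{proof}
There are invariant monomials $ct^d$ with $c \in F^*$ and $d > 0$, for example $\prod_g g(t)$. Let $h$ be one of least degree. Dividing any invariant monomial by a suitable power of $h$ we get an element of $F^G$, by minimality. Each term of an invariant polynomial is invariant, so $F[t]^G = F^G[h]$. Now apply Remark~\ref{fractions}.
\end{proof}

\begin{lemma}
\label{split}
Let $G \subset \PGL_3(\ka)$ be finite, and let $f_1, f_2, f_3 \in \ka[x]$ be algebraically independent forms. If $\GG$ preserves the spaces $\ka f_1 + \ka f_2$ and~$\ka f_3$, then the field of $G$-invariants of $\ka(f_1,f_2,f_3)_0$ is $\ka$-rational.
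\end{lemma}

\begin{proof}
The field $\ka(f_1,f_2,f_3)_0$ is generated by the Laurent monomials $f_1^a f_2^b f_3^c$ of degree zero in $x$. They form a lattice of rank two, in which the condition $c = 0$ defines a direct summand of rank one. Choose a basis $s, t$ of the lattice such that $s$ generates this summand. Then
$$
F = \ka(f_1,f_2)_0 = \ka(s), \qquad \ka(f_1,f_2,f_3)_0 = F(t).
$$
By assumption $G$ preserves $F$. Moreover, $g(t)/t \in F$, since the power of $f_3$ cancels. So the field of invariants is $F^G(h)$ by Lemma~\ref{onevariable}, and $F^G$ is $\ka$-rational by Theorem~\ref{luroth}.
\end{proof}

\section{Normal subgroups of finite groups in $\PGL_3(\ka)$}

In this section $G$ is a finite subgroup of $\PGL_3(\ka)$. The two propositions below are all that we need to know about it.

\begin{proposition}
\label{even}
If $|G|$ is even, then there are a normal subgroup $N \ne 1$ of $G$ and algebraically independent forms $f_1, f_2, f_3 \in \ka[x]$ spanning a $\GG$-stable space such that $K^N = \ka(f_1,f_2,f_3)_0$.
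\end{proposition}

\begin{proof}
Let $g \in \GG$ represent an involution of $G$. Then $g^2$ is a scalar $c$, and $(\det g)^2 = c^3$. The matrix $-(c/\det g)\,g$ has square $1$ and determinant~$-1$, so it is a reflection. Let $R$ be the normal subgroup of $\GG$ generated by all reflections in $\GG$, and let $N \ne 1$ be its image in $G$. The group $R$ is finite, because the scalar matrices in it have determinant $\pm 1$.

Let $I \subset \ka[x]^R$ be the ideal spanned by the invariant forms of positive degree. It is $\GG$-stable, and $\dim I/I^2 = 3$ by Theorem~\ref{chevalley}. Choose a degree-preserving linear projection $\pi \colon I \to I^2$. Scalar matrices commute with $\pi$, so $g \pi g^{-1}$ depends only on the image of $g \in \GG$ in $G$. The average of these projections over $G$ is a projection whose kernel is a graded $\GG$-stable complement to $I^2$ in $I$.

A homogeneous basis $f_1, f_2, f_3$ of this complement generates the algebra $\ka[x]^R$, by induction on the degree. Hence it is algebraically independent, and $K^N = \ka(f_1,f_2,f_3)_0$ by Remark~\ref{fractions}.
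\end{proof}

\begin{proposition}
\label{odd}
If $|G|$ is odd and $G \ne 1$, then $G$ has a normal subgroup $N \ne 1$ that is diagonalizable over $\kka$.
\end{proposition}

\begin{proof}
The preimage $H$ of $G$ in $\SL_3(\kka)$ has odd order $3|G|$. The dimension of an irreducible representation of $H$ over $\kka$ divides $|H|$ (see \cite[\S6.5]{Ser77}), so it is odd. We also recall Burnside's observation that no non-trivial irreducible representation of $H$ is self-dual. Indeed, its character $\psi$ would satisfy $\psi(h) = \psi(h^{-1})$. Pairing $h$ with $h^{-1}$ we would get $0 = \sum_h \psi(h) = \psi(1) + 2\alpha$ with $\alpha$ an algebraic integer, although $\psi(1)$ is odd.

If $\kka^3$ is a reducible representation of $H$, then it is a sum of one-dimensional ones, and we take $N = G$.

Suppose that $\kka^3$ is irreducible, and let $H$ act by conjugation on the $8$-dimensional space of traceless matrices. This representation is self-dual via the trace form, and it has no non-zero invariants by Schur's lemma. Thus its irreducible summands come in dual pairs, and it is isomorphic to $U \oplus U^*$ with $\dim U = 4$. A partition of $4$ into odd parts contains a~$1$. So there are a matrix $A \ne 0$ and a non-trivial character $\chi \colon G \to \kka^*$ with
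$$
g A g^{-1} = \chi(g) A \quad \text{for all } g \in G.
$$
The kernel of $A$ is $H$-stable, hence zero, and taking determinants gives $\chi^3 = 1$. Therefore $A$ is conjugate to $\omega A$ and has three distinct eigenvalues $\lambda$, $\omega\lambda$, $\omega^2\lambda$. Matrices representing elements of $N = \ker \chi$ commute with $A$, so they are diagonal in an eigenbasis of $A$. Finally, $N \ne 1$, since otherwise $G$ would be cyclic and $\kka^3$ would be reducible.
\end{proof}

\section{Rationality of the quotient}

We show by induction on $|G|$ that $K^G$ is $\ka$-rational. This is clear for $G = 1$. Let $G \ne 1$, and assume Theorem~\ref{main} for all groups of smaller order. The assumption enters only through the following lemma.

\begin{lemma}
\label{induction}
Let $N \ne 1$ be a normal subgroup of $G$. Suppose that $K^N = \ka(f_1/f_3, f_2/f_3)$, where $f_1, f_2, f_3$ is a basis of a $\GG$-stable subspace of $\ka(x)$. Then $K^G$ is $\ka$-rational.
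\end{lemma}

\begin{proof}
The field $K^N$ has transcendence degree two, so it is the function field of a projective plane with coordinates $(f_1 : f_2 : f_3)$. Since $\GG$ acts linearly on these coordinates, $G/N$ acts on $K^N$ through a subgroup of $\PGL_3(\ka)$. Its order is less than $|G|$, so $K^G = (K^N)^{G/N}$ is $\ka$-rational.
\end{proof}

\subsection{Groups of even order}
Take $N$ and $f_1, f_2, f_3$ from Proposition~\ref{even}. If the three forms have the same degree, then Lemma~\ref{induction} applies. Otherwise one of them, say $f_3$, differs in degree from both of the others. As $\GG$ preserves degrees, it preserves $\ka f_1 + \ka f_2$ and $\ka f_3$, and $K^G = (K^N)^G$ is $\ka$-rational by Lemma~\ref{split}.

\subsection{Groups of odd order}
Take $N$ from Proposition~\ref{odd}. The space of linear forms over $\kka$ is the direct sum of two or three common eigenspaces of $\widetilde{N}$, and $G \times \Gamma$ permutes them. If this group preserves a one-dimensional eigenspace, then it also preserves the sum of the others. Both subspaces have bases over $\ka$ by Remark~\ref{descent}, and we conclude by Lemma~\ref{split} with linear $f_1, f_2, f_3$.

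So we may assume that there are three eigenspaces $\kka z_1$, $\kka z_2$, $\kka z_3$, permuted transitively by $G \times \Gamma$. We read indices modulo $3$. Enlarge $N$ to the kernel of the action of $G$ on this set of three lines. Choose $p \in \ka^3$ at which no $z_i$ vanishes, and rescale so that $z_i(p) = 1$. Then $\Gamma$ permutes the forms $z_i$ themselves.

Let $M$ be the lattice of Laurent monomials $z_1^a z_2^b z_3^c$ with $a + b + c = 0$. Elements of $N$ multiply these monomials by roots of unity. Hence the invariant ones form a sublattice $M^N$ of finite index, and they generate the field $\KK^N$ over $\kka$ by Remark~\ref{fractions} applied to the ring $\kka[M]$.

The substitution $\tau \colon z_i \mapsto z_{i+1}$ satisfies $m \cdot \tau(m) \cdot \tau^2(m) = 1$ for $m \in M$. Letting $\omega$ act as $\tau$ makes $M$ a free $\Z[\omega]$-module with generator $z_1/z_2$. By transitivity some element of $G \times \Gamma$ acts on monomials as $\tau$ does, up to constant factors. This element preserves $\KK^N$, so $\tau$ preserves $M^N$. Thus $M^N$ is a non-zero ideal in the principal ideal domain $\Z[\omega]$. Let $u_1$ be a generator, and put $u_2 = \tau(u_1)$, $u_3 = \tau(u_2)$. Then
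\begin{equation}
\label{generators}
\KK^N = \kka(u_1, u_2), \qquad u_1 u_2 u_3 = 1.
\end{equation}
There are two cases.

\smallskip

(a) \emph{Suppose that $G \ne N$.} Having odd order, $G$ induces on the three lines the group of cyclic permutations. Since $\Gamma$ commutes with $G$, it too induces only cyclic permutations. Write $u_1 = (z_1/z_2)^a (z_2/z_3)^b$ and put
$$
y_i = z_i^a z_{i+1}^b, \qquad \text{so that} \qquad u_i = y_i / y_{i+1}.
$$
By \eqref{generators} the ratios of the $y_i$ generate $\KK^N$; in particular, the $y_i$ are linearly independent. Both $\GG$ and $\Gamma$ permute the $y_i$ up to constant factors, and so preserve their $\kka$-span. By Remark~\ref{descent} this span has a basis $f_1, f_2, f_3 \in \ka(x)$, and $K^N = \ka(f_1/f_3, f_2/f_3)$. The $\ka$-span of the $f_i$ is the intersection of the $\kka$-span with $\ka(x)$, so it is $\GG$-stable. Therefore Lemma~\ref{induction} applies.

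\smallskip

(b) \emph{Suppose that $G = N$.} The units of $\Z[\omega]$ are $\pm 1, \pm\omega, \pm\omega^2$, so the module $M^N$ has exactly six generators, namely the $u_i^{\pm 1}$. The group $\Gamma$ preserves $M^N$, and every permutation of the $z_i$ normalizes $\langle \tau \rangle$. Hence $\Gamma$ permutes these six monomials, and so it permutes up to sign the functions
$$
s_i = \frac{u_i + 1}{u_i - 1}.
$$
Since $u_i = (s_i + 1)/(s_i - 1)$, the equalities \eqref{generators} become
$$
\KK^G = \kka(s_1, s_2, s_3), \qquad s_1 s_2 + s_2 s_3 + s_3 s_1 + 1 = 0.
$$
This quadratic polynomial is irreducible and $\KK^G$ has transcendence degree two, so it divides every polynomial relation among the $s_i$. In particular, the $s_i$ are linearly independent.

By Remark~\ref{descent} their $\kka$-span has a basis $t_1, t_2, t_3 \in K$, and $K^G = \ka(t_1,t_2,t_3)$. In this basis the relation reads $q(t_1,t_2,t_3) + 1 = 0$, with $q$ a non-degenerate quadratic form. It is the only quadratic relation with constant term $1$, so $\Gamma$ fixes the coefficients of $q$. Thus $K^G$ is the function field of a smooth quadric surface over $\ka$. The field $\ka$ is infinite, so the $t_i$ are all regular at some $\ka$-point of $\Pro^2_{\ka}$, and their values give a $\ka$-point of the quadric. Projection from this point shows that $K^G$ is $\ka$-rational.

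\smallskip

This completes the proof of Theorem~\ref{main}. \qed

\begin{proof}[Proof of Corollary~\ref{linear}]
One has $\ka(x) = K(x_3)$ and $g(x_3)/x_3 \in K$ for all $g \in G$. By Lemma~\ref{onevariable} the field $\ka(x)^G$ is purely transcendental over~$K^G$. The latter is $\ka$-rational by Theorem~\ref{main} applied to the image of $G$ in $\PGL_3(\ka)$.
\end{proof}

\begin{thebibliography}{AHK00}

\bibitem[AHK00]{AHK00}
H.~Ahmad, M.~Hajja, M.~Kang, \emph{Rationality of some projective linear actions}, J. Algebra \textbf{228} (2000), 643--658.

\bibitem[BBR02]{BBR02}
D.~Bessis, C.~Bonnaf\'e, R.~Rouquier, \emph{Quotients et extensions de groupes de r\'eflexion}, Math. Ann. \textbf{323} (2002), 405--436; arXiv:math/0102137.

\bibitem[BLM06]{BLM06}
C.~Bonnaf\'e, G.~Lehrer, J.~Michel, \emph{Twisted invariant theory for reflection groups}, Nagoya Math. J. \textbf{182} (2006), 135--170; arXiv:math/0505087.

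\bibitem[Bor91]{Bor91}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Math. 126, Springer, 1991.

\bibitem[Che55]{Che55}
C.~Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. \textbf{77} (1955), 778--782.

\bibitem[Haj87]{Haj87}
M.~Hajja, \emph{Rationality of finite groups of monomial automorphisms of $k(x,y)$}, J. Algebra \textbf{109} (1987), 46--51.

\bibitem[Isk03]{Isk03}
V.\,A.~Iskovskikh, \emph{Two nonconjugate embeddings of the group $S_3 \times Z_2$ into the Cremona group}, Proc. Steklov Inst. Math. \textbf{241} (2003), 93--97.

\bibitem[Len74]{Len74}
H.\,W.~Lenstra, Jr., \emph{Rational functions invariant under a finite abelian group}, Invent. Math. \textbf{25} (1974), 299--325.

\bibitem[LPR06]{LPR06}
N.~Lemire, V.\,L.~Popov, Z.~Reichstein, \emph{Cayley groups}, J. Amer. Math. Soc. \textbf{19} (2006), 921--967.

\bibitem[Mas55]{Mas55}
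K.~Masuda, \emph{On a problem of Chevalley}, Nagoya Math. J. \textbf{8} (1955), 59--63.

\bibitem[Miy71]{Miy71}
T.~Miyata, \emph{Invariants of certain groups I}, Nagoya Math. J. \textbf{41} (1971), 69--73.

\bibitem[Ser77]{Ser77}
J.-P.~Serre, \emph{Linear representations of finite groups}, Graduate Texts in Math. 42, Springer, 1977.

\bibitem[Swa69]{Swa69}
R.\,G.~Swan, \emph{Invariant rational functions and a problem of Steenrod}, Invent. Math. \textbf{7} (1969), 148--158.

\bibitem[Tr14]{Tr14}
A.\,S.~Trepalin, \emph{Rationality of the quotient of $\Pro^2$ by finite group of automorphisms over arbitrary field of characteristic zero}, Cent. Eur. J. Math. \textbf{12} (2014), 229--239; arXiv:1110.6338.

\bibitem[Tr18]{Tr18}
A.\,S.~Trepalin, \emph{Quotients of del Pezzo surfaces of high degree}, Trans. Amer. Math. Soc. \textbf{370} (2018), 6097--6124; arXiv:1312.6904.

\bibitem[Vos67]{Vos67}
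V.\,E.~Voskresenskii, \emph{On two-dimensional algebraic tori II}, Math. USSR-Izv. \textbf{1} (1967), 691--696.

\end{thebibliography}

\end{document}
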